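# Batch Policy Learning in Average Reward Markov Decision Processes with Value Realizability Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study batch (off-line) policy learning in a Markov decision process under the long-run average reward. Existing guarantees for general function classes need more than a correct model for the value functions: they also assume Bellman completeness, a correct model for a density ratio, or a strong form of coverage. We show that these assumptions can be dropped when the data distribution is close to stationary. Given a class that approximates the relative value function of every policy, we construct a policy that competes with every policy covered by the data. The method uses single transitions and no knowledge of the behavior policy, and its regret does not depend on the number of states. The rate is polynomial for arbitrary finite classes, even without mixing. For convex classes and mixing data, its exponent is minimax optimal. In finite horizon and discounted problems, it follows that all-policy realizability, single-policy coverage and data drawn from an occupancy measure suffice for sample-efficient learning. This was open even for linear classes.

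## 1. Introduction

A mobile health intervention decides several times a day whether to prompt its user, and the data from a finished trial are the natural source of a better decision rule. Liao et al. (2022) formulated this task as batch policy learning in a Markov decision process (MDP) with the long-run average reward, and proved a regret bound for a doubly robust method. Their guarantee needs a class containing the relative value functions, a class containing the ratios of stationary distributions, and a class that detects Bellman errors. Every candidate policy must also mix and be covered by the data.

The first requirement, called *realizability*, is the usual statistical assumption that the model is correct. The others have no counterpart in regression, yet conditions like them run through the theory of batch reinforcement learning. One line of work assumes Bellman completeness, meaning that the class is closed under Bellman operators (Munos and Szepesvári, 2008; Xie et al., 2021). Another assumes a correct model for a density ratio (Uehara, Huang and Jiang, 2020; Zhan et al., 2022; van der Laan and Kallus, 2026). A third requires the data to dominate every transition distribution (Xie and Jiang, 2021). For the average reward, sharp guarantees under coverage of a single policy are known in the tabular case (Zurek, Zamir and Chen, 2025).

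Chen and Jiang (2019) asked whether realizability and coverage are enough. Two obstacles are known. For an arbitrary data distribution the answer is no, even if the value function of every policy is realizable (Foster et al., 2022). For data generated by running a policy, the answer is again no if only the target policy is realizable (Jia et al., 2024; Liu, Snyder and Wei, 2026). The remaining case is all-policy realizability with data generated by running a policy.

In that case Tkachuk, Weisz and Szepesvári (2024) obtained a positive answer under three restrictions: the class is linear, the data cover all policies, and complete trajectories of a Markov behavior policy are observed. Their bound was sharpened by Tkachuk, Szepesvári and Tan (2025), and Zheng (2026) gave a computationally efficient method. Che (2025) recorded the case of single-policy coverage as open and conjectured a positive answer.

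In this work we remove all three restrictions. For example, suppose that the class has dimension $d$ and that the data are stationary. Our policy $\hat\pi_n$ then satisfies, simultaneously for all policies $\pi$,
$$
\eta^\pi-\eta^{\hat\pi_n}\le \tilde O\Big(B\,\|\omega^\pi\|\sqrt{\tau d/n}\Big).
$$
Here $\eta^\pi$ is the average reward, $B$ bounds the class, $\|\omega^\pi\|$ is the $L_2$ norm of the ratio function of $\pi$, and $\tau$ is a relaxation time of the data. For an arbitrary finite class $\mathcal F_0$, the square root is replaced by $(\tau\log|\mathcal F_0|/n)^{1/4}$. Slower polynomial rates hold when $\tau=\infty$.

The main step is to show that the value class supplies its own importance weights. The true ratio may be arbitrarily complicated, and we never estimate it. We prove that in the doubly robust estimator it can be replaced by a weight of the form $(g+c-\max_a f)_+$, where $f$ and $g$ belong to the value class and $c$ is a constant.

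Section 2 describes the problem. Section 3 turns the doubly robust estimator into a lower bound on the average reward. Section 4 constructs the weights and defines the estimated policy. Section 5 gives the regret bound, its consequences for other criteria, and lower bounds. Section 6 discusses limitations. The proofs are in the appendices.

## 2. Problem Setup

The state space $\mathcal S$ and the action space $\mathcal A$ are finite, with $|\mathcal A|\ge2$. None of our bounds depends on $|\mathcal S|$. Given the past, the law of the reward $R_{t+1}\in[0,1]$ and the next state $S_{t+1}$ depends only on $(S_t,A_t)$. Write
$$
r(s,a)=\mathbb E[R_{t+1}\mid S_t=s,A_t=a],\qquad Pv(s,a)=\mathbb E[v(S_{t+1})\mid S_t=s,A_t=a].
$$
Except for the behavior policy, a *policy* is time-stationary, Markovian and possibly randomized. For a state-action function $f$, put $f(s,\pi)=\sum_a\pi(a|s)f(s,a)$.

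**Assumption 1.** Every policy induces a Markov chain with a single recurrent class.

Each policy $\pi$ then has a unique stationary state-action distribution $d^\pi$, and its average reward is $\eta^\pi=\sum_{s,a}d^\pi(s,a)r(s,a)$.

We observe $n\ge2$ i.i.d. trajectories of length $T\ge1$. The behavior policy is unknown and may depend on the history. From each trajectory we keep one transition $Z=(S,A,R,S')$, taken at a uniformly random time. Let $d_D$ be the law of $(S,A)$. The case $T=1$ allows any $d_D$.

From now on $\mathbb E$ is the expectation over $Z$, and $\mathbb P_n$ is the average over its $n$ copies. The corresponding $L_2$ norms are $\|\cdot\|$ and $\|\cdot\|_n$.

Two numbers describe the data, and the method needs to know neither. The *stationarity defect* is
$$
\Delta=\max_{E\subset\mathcal S}\,|\Pr(S\in E)-\Pr(S'\in E)|.
$$
The *relaxation time* $\tau$ is the smallest number in $[1,\infty]$ such that
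$$
\operatorname{Var}u(S)\le\tau\,\mathbb E\{u(S)-u(S')\}^2\quad\text{for all }u:\mathcal S\to\mathbb R. \tag{2.1}
$$

*Remark 1.* By telescoping, $\Delta\le1/T$ for every behavior policy. If the trajectory is stationary, then $\Delta=0$. If in addition $u(S_1)$ and $u(S_{1+t})$ have correlation at most $1/2$ for every $u$, the triangle inequality gives $\tau\le t^2$. In the finite horizon and discounted problems of Section 5.2, $\Delta=0$ and $\tau$ is bounded automatically.

## 3. Doubly Robust Lower Bound for Average Reward

### 3.1. Relative value and ratio functions

Under Assumption 1, the solutions $(\eta,Q)$ of the Bellman equation
$$
Q=r-\eta+P\{Q(\cdot,\pi)\} \tag{3.1}
$$
are exactly the pairs $(\eta^\pi,Q^\pi+c)$ with $c\in\mathbb R$ (Puterman, 1994, Chapter 8). We call each $Q^\pi+c$ a *version* of the relative value function. The following is our only modeling assumption.

**Assumption 2.** We are given a closed convex class $\mathcal F$ of functions $\mathcal S\times\mathcal A\to[0,B]$, where $B\ge1$. For some $\zeta\in[0,1]$, every policy $\pi$ has a version $Q^\pi$ with $\min_{f\in\mathcal F}\|Q^\pi-f\|_\infty\le\zeta$.

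Below, $Q^\pi$ denotes such a version. A nonconvex class can be replaced by its convex hull, and Remark 4 accounts for the cost.

The ratio function is $\omega^\pi=d^\pi/d_D$. We set $\|\omega^\pi\|=\infty$ if $d^\pi$ is not dominated by $d_D$. We always have $\|\omega^\pi\|\ge1$. No model is assumed for $\omega^\pi$.

### 3.2. A lower bound that holds for every weight

Define
$$
\psi(\pi,Q)=R+Q(S',\pi)-Q(S,A).
$$
For a weight $w=w(S,A)\ge0$, the doubly robust estimator of Liao et al. (2022) is $\mathbb P_n[w\,\psi(\pi,Q)]/\mathbb P_nw$. By (3.1), $\mathbb E[\psi(\pi,Q^\pi)\mid S,A]=\eta^\pi$. Hence, whenever $\mathbb Ew>0$,
$$
\min_{Q\in\mathcal F}\frac{\mathbb E[w\,\psi(\pi,Q)]}{\mathbb Ew}\le\eta^\pi+2\zeta. \tag{3.2}
$$
This is the average reward form of a bound of Jiang and Huang (2020). The left side equals $\eta^\pi$ when $w=\omega^\pi$. The difficulty is to make it large using only weights and policies simple enough to be learned.

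## 4. Surrogates for the Ratio Function

### 4.1. The weight and policy classes

For $f\in\mathcal F$ and $\gamma\in(0,1]$, let
$$
v_f(s)=\max_af(s,a),\qquad \pi_{f,\gamma}(a|s)\propto\exp\{f(s,a)\log|\mathcal A|/\gamma\}.
$$
The softmax policy maximizes the mean of $f$ plus $\gamma/\log|\mathcal A|$ times the entropy. Therefore
$$
f(s,\pi_{f,\gamma})\ge v_f(s)-\gamma. \tag{4.1}
$$
Our weights are
$$
\mathcal W=\{(g-v_f)_+:g\in\mathcal G,\ f\in\mathcal F\}\cup\{1\},\qquad \mathcal G=\{f+c:f\in\mathcal F,\ |c|\le5B\}.
$$
They take values in $[0,6B]$ and are determined by $\mathcal F$ alone.

### 4.2. Existence of a good weight

Let $b(a|s)=\Pr(A=a\mid S=s)$, defined arbitrarily where $\Pr(S=s)=0$. Write $\bar w(s)=w(s,b)$ for any state-action function $w$. The policy $b$ appears only in the analysis.

The next lemma associates with an *arbitrary* state function $v$ a true relative value function that follows $v$ as far as the MDP permits.

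**Lemma 4.1.** Let $v,h:\mathcal S\to\mathbb R$, $\rho\in\mathbb R$ and $g=r-\rho+Ph$. Suppose that for every $s$,
$$
h(s)=\sum_ab(a|s)\max\Big\{g(s,a),\ \min\big(v(s),\max_{a'}g(s,a')\big)\Big\}. \tag{4.2}
$$
Then $g$ is a version of the relative value function of some policy. Moreover, $z=(g-v)_+$ satisfies
$$
h\le v+\bar z,\qquad g-h\le z-\bar z. \tag{4.3}
$$

The first inequality in (4.3) gives
$$
\mathbb E\big[z\{R-\rho+v(S')-v(S)\}\big]\ge\mathbb E\big[z^2-z\,\bar z(S')\big].
$$
When $\Delta=0$ the right side is a sum of squares, one of which is $\|z-\bar z\|^2/2$. The second inequality shows that this square is large whenever a covered policy earns more than $\rho$. Thus $z$ detects the Bellman error of $v$, however complicated that error is. A fixed point argument then yields a single weight that works against all of $\mathcal F$.

**Theorem 4.1.** Suppose Assumptions 1 and 2 hold. Let $\gamma\in(0,1]$ satisfy $\gamma\ge12B\sqrt\Delta$, and put $\tau_\gamma=\min(\tau,B/\gamma)$. Let $\pi$ be a policy with $\|\omega^\pi\|<\infty$, and set
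$$
\rho_0=\eta^\pi-\gamma\|\omega^\pi\|-2\gamma-4\zeta.
$$
Then there exist $f\in\mathcal F$ and $w\in\mathcal W$ with $\|w\|\ge\gamma$ such that
$$
\min_{Q\in\mathcal F}\mathbb E\big[w\{\psi(\pi_{f,\gamma},Q)-\rho_0\}\big]\ge\frac{\gamma\,\|w\|}{16\sqrt{\tau_\gamma}}. \tag{4.4}
$$

*Remark 2.* Two ingredients come from earlier work. First, any number between the smallest and largest action values is attained by mixing actions. This fact underlies the value polytope of Dadashi et al. (2019), and it was used for linear classes by Weisz, György and Szepesvári (2023) and Zheng (2026). Second, stationarity makes $I-P$ a nonnegative form, which is the basis of the analysis of on-policy temporal difference learning (Tsitsiklis and Van Roy, 1999). The new elements are equation (4.2), which lets this on-policy fact control off-policy optimization, and the resulting weights.

### 4.3. The estimated policy

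Let $N(t)$ be the largest $t$-covering number of $\mathcal F$ in the supremum norm over $E\times\mathcal A$, among sets $E$ of at most $2n$ states. Fix $\delta\in(0,1)$ and define
$$
\lambda(\gamma)=\frac{c_0B}{\sqrt n}\left\{\int_{n^{-1/2}}^1\sqrt{\log N\Big(\frac{u\gamma}{\log(2|\mathcal A|)}\Big)}\,du+\sqrt{\log\frac{nB|\mathcal A|}{\delta}}\right\},
$$
where $c_0\ge1$ is the absolute constant of Lemma B.1. Any upper bound on $N$ may be used. Let $\Gamma_n$ be the set of $\gamma\in\{1,\frac12,\frac14,\dots\}$ with $\gamma\ge1/n$ and $\lambda(\gamma)\le\gamma$.

The penalized sample version of (3.2) is
$$
\hat L(f,w,\gamma)=\frac{\min_{Q\in\mathcal F}\mathbb P_n[w\,\psi(\pi_{f,\gamma},Q)]-\lambda(\gamma)\max(\|w\|_n,\gamma)}{\mathbb P_nw}, \tag{4.5}
$$
with $\hat L=-\infty$ if $\mathbb P_nw=0$. This function is upper semicontinuous on the compact set $\mathcal F\times\mathcal W\times\Gamma_n$. Let $(\hat f,\hat w,\hat\gamma)$ be a maximizer, with value $\hat L_n$, and set
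$$
\hat\pi_n=\pi_{\hat f,\hat\gamma}.
$$
If $\Gamma_n$ is empty, take any policy and $\hat L_n=-\infty$.

## 5. Theoretical Results

### 5.1. Regret bound

**Theorem 5.1.** Suppose Assumptions 1 and 2 hold. With probability at least $1-\delta$, the following statements hold.

(i) $\eta^{\hat\pi_n}\ge\hat L_n-2\zeta$.

(ii) For every policy $\pi$ and every $\gamma\in\Gamma_n$ with $\gamma\ge\max\{12B\sqrt\Delta,\ 36\sqrt{\tau_\gamma}\,\lambda(\gamma)\}$,
$$
\eta^\pi-\eta^{\hat\pi_n}\le3\gamma\|\omega^\pi\|+6\zeta.
$$

In the next result, $\tilde O$ hides absolute constants and powers of $\log(nB|\mathcal A|/\delta)$.

**Corollary 5.1.** Suppose also that, for some $K\ge1$ and $\alpha\in[0,1]$,
$$
\log N(t)\le K(B/t)^{2\alpha}\log(3B/t),\qquad 0<t\le B. \tag{5.1}
$$
Then with probability at least $1-\delta$, every policy $\pi$ satisfies
$$
\eta^\pi-\eta^{\hat\pi_n}\le\tilde O\left(B\|\omega^\pi\|\left[\min\left\{\Big(\frac{\tau K}{n}\Big)^{\frac1{2+2\alpha}},\ \Big(\frac Kn\Big)^{\frac1{3+2\alpha}}\right\}+\sqrt\Delta\right]\right)+6\zeta.
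$$

*Remark 3.* Only the comparator $\pi$ has to be covered, and the behavior policy may omit actions entirely. The second term in the minimum requires no mixing. The approximation error $\zeta$ is not amplified by coverage, mixing or dimension. Part (i) of the theorem gives a lower confidence bound for the value of the learned policy that holds whatever the coverage, $\tau$ and $\Delta$ may be.

*Remark 4.* Condition (5.1) covers the following classes; see Appendix B.3.

(a) A subset of a $d$-dimensional linear space has $\alpha=0$ and $K=d$.

(b) A Hölder, Sobolev or kernel ball with supremum-norm entropy of order $t^{-2\alpha}$ has exponent $\alpha$. This is the entropy condition used by Liao et al. (2022).

(c) The convex hull of an **arbitrary** finite class $\mathcal F_0$ has $\alpha=1$ and $K=2\log(4n|\mathcal A|)\log(2|\mathcal F_0|)$. A nonconvex infinite class, such as a class of neural networks, is handled by taking $\mathcal F_0$ to be a supremum-norm net and adding its radius to $\zeta$.

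### 5.2. Finite horizon and discounted problems

Consider an MDP with a fixed initial state $s_1$ and rewards in $[0,1]$. Suppose that it has either $H$ stages, with the stage included in the state, or a discount factor $\beta=1-1/H$. Let $J(\pi)$ be the expected total reward, discounted in the second case.

We observe $n$ i.i.d. transitions whose state-action pair is drawn from the normalized occupancy measure of an unknown, possibly history-dependent behavior policy. In the finite horizon case, this is one transition from a uniformly random stage of each episode.

**Corollary 5.2.** Suppose that a known class $\mathcal F_0$ of $[0,H]$-valued functions contains the action-value function of every policy. Let $\pi$ be any policy whose occupancy measure is at most $C$ times that of the data. There is a method that satisfies $J(\pi)-J(\hat\pi_n)\le\varepsilon$ with probability at least $1-\delta$ once $n$ exceeds the following, up to logarithmic factors.

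| Class $\mathcal F_0$ | Finite horizon | Discounted |
|---|---|---|
| Linear in $d$ features (per stage, for finite horizon) | $CH^7d/\varepsilon^2$ | $CH^5d/\varepsilon^2$ |
| Arbitrary, of size $M$ | $C^2H^{10}\log(2M)/\varepsilon^4$ | $C^2H^9\log(2M)/\varepsilon^4$ |

*Remark 5.* For linear classes, Tkachuk, Szepesvári and Tan (2025) use $\tilde O(C_{\rm all}^3H^7d^3/\varepsilon^2)$ complete trajectories, where $C_{\rm all}$ bounds the ratios of all policies. Their method and that of Zheng (2026) rely on multi-step returns. Corollary 5.2 shows that the marginal law of a single transition is already enough to escape the lower bounds of Foster et al. (2022), whose data distributions are not occupancy measures. To our knowledge, no polynomial bound was known for general classes, even with complete trajectories and all-policy coverage.

### 5.3. Lower bounds

**Theorem 5.2.** Let $T=1$ and $C\ge2$, and let $\pi^*$ denote an optimal policy. In each case below there is a family of problems with a common class $\mathcal F$, satisfying Assumptions 1 and 2 with $B\le2$ and $\zeta=0$, on which every method has the stated worst-case expected regret.

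(i) For $d\ge1$ and $n\ge Cd$, the class has dimension at most $d+1$, $\tau=1$, $\Delta=0$ and $\|\omega^{\pi^*}\|^2\le C$. The regret is at least $\sqrt{Cd/n}/16$.

(ii) For $0<\Delta_0\le1/C$ and any $n$, the class has dimension at most $12$, $\Delta\le\Delta_0$ and $\|\omega^{\pi^*}\|^2\le6C$. The regret is at least $\sqrt{C\Delta_0}/200$.

*Remark 6.* For bounded $B$ and $\tau$, both terms of the bound $\|\omega^\pi\|(\sqrt{d/n}+\sqrt\Delta)$ are therefore optimal up to logarithms. The proof of (i) also shows that the exponent $1/(2+2\alpha)$ cannot be improved under (5.1). Part (i) is the standard contextual bandit construction (compare Rashidinejad et al., 2021). Part (ii) rescales the planted-subset construction of Foster et al. (2022).

## 6. Discussion

*Realizability for all policies.* Assumption 2 concerns every policy, whereas Liao et al. (2022) model only the policies in a prespecified class. The two sets of assumptions are therefore not nested. Some strengthening of single-policy realizability is unavoidable: Liu, Snyder and Wei (2026) prove an exponential lower bound under single-policy coverage when only the optimal value function is realizable.

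*Computation.* Our results are statistical. The maximization of (4.5) is not concave, and we do not claim a polynomial time algorithm.

*Rates.* We do not know the optimal dependence on $B$ and $\tau$, or the optimal rate when $\tau=\infty$. We also leave open whether the rate $n^{-1/4}$ can be improved when a finite class itself, and not only its convex hull, contains the value functions.

## Appendix A: Existence of a Good Weight

**Proof of Lemma 4.1.** By (4.2), $\min_ag(s,a)\le h(s)\le\max_ag(s,a)$ for every $s$. Hence $h=g(\cdot,\pi')$ for some policy $\pi'$. Then $(\rho,g)$ solves (3.1) for $\pi'$, so $g$ is a version of its relative value function.

Fix $s$. If $v(s)\le\max_ag(s,a)$, then
$$
h(s)=\sum_ab(a|s)\max\{g(s,a),v(s)\}=v(s)+\bar z(s),
$$
and so $g-h=g-v-\bar z\le z-\bar z$ at $s$. Otherwise $z(s,\cdot)=0$ and $h(s)=\max_ag(s,a)<v(s)$, and both inequalities again hold. ∎

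**Proof of Theorem 4.1.** Write $\pi_f=\pi_{f,\gamma}$ and $\rho=\eta^\pi-\gamma\|\omega^\pi\|-2\zeta$, so that $\rho_0=\rho-2\gamma-2\zeta$. Every $Q^{\pi'}$ takes values in $[-1,B+1]$.

We will find $f$ and $w$ such that
$$
f\in\operatorname*{argmin}_{Q\in\mathcal F}\mathbb E[w\,\psi(\pi_f,Q)]. \tag{A.1}
$$
For such a pair, (4.1) and $f\le v_f$ give
$$
\min_{Q\in\mathcal F}\mathbb E\big[w\{\psi(\pi_f,Q)-\rho_0\}\big]\ge\mathbb E\big[w\{R-\rho+2\zeta+v_f(S')-v_f(S)\}\big]+\gamma\,\mathbb Ew. \tag{A.2}
$$

We use Kakutani's theorem: a correspondence from a nonempty compact convex subset of a Euclidean space to itself, with nonempty convex values and closed graph, has a fixed point. These three properties hold for the set of minimizers of a convex function over a fixed compact convex set, provided the function is jointly continuous in its argument and its parameters.

*The case $\rho<\eta^b$.* Take $w=1$. Kakutani's theorem gives $f$ satisfying (A.1). Put $V^b=Q^b(\cdot,b)$. By (3.1) and the definition of $b$,
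$$
\mathbb ER=\eta^b+\mathbb E\{V^b(S)-V^b(S')\}.
$$
The values of $v_f-V^b$ lie in an interval of length at most $4B$. The right side of (A.2) is therefore at least $\gamma-4B\Delta\ge2\gamma/3$, which proves (4.4).

From now on assume $\eta^b\le\rho$. Note also that $\rho\le\eta^\pi$.

**Step I: a joint fixed point.** Define
$$
h_-=Q^\pi(\cdot,\pi)-B-1\le0,\qquad h_+=Q^b(\cdot,b)+B+1\ge B,
$$
and let $\mathcal H=\{h:h_-\le h\le h_+\}$. For $h\in\mathcal H$, put $g_h=r-\rho+Ph$. Since $\eta^b\le\rho\le\eta^\pi$, equation (3.1) yields
$$
Q^\pi-B-1\le g_h\le Q^b+B+1. \tag{A.3}
$$
Let $\Phi(h,f)$ be the right side of (4.2) with $g=g_h$ and $v=v_f$. By (A.3) and $0\le v_f\le B\le Q^b+B+1$,
$$
h_-\le\min(v_f,\max_ag_h)\le\Phi(h,f)\le\sum_ab(a|\cdot)\max\{g_h(\cdot,a),v_f\}\le h_+.
$$
Thus $\Phi$ maps $\mathcal H\times\mathcal F$ continuously into $\mathcal H$.

Apply Kakutani's theorem on $\mathcal H\times\mathcal G\times\mathcal F$ to the correspondence
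$$
(h,\tilde g,f)\mapsto\{\Phi(h,f)\}\times\operatorname*{argmin}_{g'\in\mathcal G}\|g'-g_h\|_\infty\times\operatorname*{argmin}_{Q\in\mathcal F}\mathbb E\big[(\tilde g-v_f)_+\,\psi(\pi_f,Q)\big].
$$
At a fixed point, set
$$
g=g_h,\qquad v=v_f,\qquad z=(g-v)_+,\qquad w=(\tilde g-v)_+\in\mathcal W.
$$
Then (4.2) and (A.1) hold.

By Lemma 4.1, $g=Q^{\pi'}+c$ for some policy $\pi'$ and constant $c$. By (A.3), $|c|\le2B+3\le5B$. Assumption 2 now shows that $g$ is within $\zeta$ of $\mathcal G$. Hence
$$
\|\tilde g-g\|_\infty\le\zeta,\qquad\|w-z\|_\infty\le\zeta. \tag{A.4}
$$

**Step II: the weight varies across actions.** Let
$$
\sigma_1=\|w(S,A)-\bar w(S)\|,\qquad\sigma_2=\|w(S,A)-\bar w(S')\|,\qquad\sigma=\sigma_1+\sigma_2.
$$
Stationarity of $d^\pi$ gives $\sum d^\pi(g-h)=\eta^\pi-\rho$. By (4.3), (A.4) and the Cauchy–Schwarz inequality,
$$
\gamma\|\omega^\pi\|+2\zeta=\eta^\pi-\rho\le\mathbb E[\omega^\pi(w-\bar w)]+2\zeta\le\|\omega^\pi\|\sigma_1+2\zeta.
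$$
Therefore $\sigma_1\ge\gamma$. Since $\|w\|^2=\sigma_1^2+\mathbb E\bar w(S)^2$, we also have $\|w\|\ge\gamma$.

**Step III: the weighted Bellman error.** By (4.3) and (A.4),
$$
r-\rho+Pv-v=g-v-P(h-v)\ge\tilde g-v-P\bar w-2\zeta.
$$
Multiply by $w\ge0$ and use $w(\tilde g-v)=w^2$. The first term on the right side of (A.2) is then at least
$$
\mathbb E[w^2-w\,\bar w(S')]=\frac{\sigma_1^2+\sigma_2^2}{2}+\frac{\mathbb E\bar w(S)^2-\mathbb E\bar w(S')^2}{2}\ge\frac{\sigma^2}{4}-18B^2\Delta\ge\frac{\sigma^2}{8}.
$$
Here we used $0\le\bar w\le6B$ and $144B^2\Delta\le\gamma^2\le\sigma^2$. Consequently the right side of (A.2) is at least
$$
\frac{\sigma^2}{8}+\gamma\,\mathbb Ew\ge\frac\gamma8(\sigma+\mathbb Ew). \tag{A.5}
$$

**Step IV: the norm of the weight.** The triangle inequality gives $\|\bar w(S)-\bar w(S')\|\le\sigma$. So by (2.1),
$$
\|w\|\le\sigma_1+\mathbb Ew+\{\operatorname{Var}\bar w(S)\}^{1/2}\le2\sqrt\tau\,(\sigma+\mathbb Ew).
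$$
Also, since $\sigma\ge\gamma$,
$$
\|w\|^2\le6B\,\mathbb Ew\le\frac{6B}{\gamma}\,\sigma\,\mathbb Ew\le\frac{4B}{\gamma}(\sigma+\mathbb Ew)^2.
$$
Thus $\|w\|\le2\sqrt{\tau_\gamma}\,(\sigma+\mathbb Ew)$. Together with (A.5), this proves (4.4). ∎

## Appendix B: Regret Bound

### B.1. Uniform deviation bound

In this subsection $c$ denotes an absolute constant whose value may change. We use two standard facts about $Y=\sup_{\phi\in\Psi}|(\mathbb P_n-\mathbb E)\phi|$ for a bounded class $\Psi$.

First, let $\mathcal N(y)$ be the covering number of $\Psi$ in $\|\cdot\|_n$. Let $D$, which may depend on the sample, satisfy $D\ge\sup_\phi\|\phi\|_n$. Symmetrization and the truncated Dudley integral (see Srebro, Sridharan and Tewari, 2010) give
$$
\mathbb EY\le\frac{c}{\sqrt n}\,\mathbb E\Big[D+D\int_{n^{-1/2}}^1\sqrt{\log\{2\mathcal N(uD)\}}\,du\Big]. \tag{B.1}
$$

Second, suppose $|\phi|\le U$ and $\|\phi\|\le V$ for all $\phi\in\Psi$. Talagrand's inequality (Bousquet, 2002) gives, with probability at least $1-e^{-y}$,
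$$
Y\le c\big(\mathbb EY+V\sqrt{y/n}+Uy/n\big). \tag{B.2}
$$

**Lemma B.1.** There is an absolute constant $c_0$ for which the following holds with probability at least $1-\delta$. For all $\gamma\in\Gamma_n$, $w\in\mathcal W$, $f,Q\in\mathcal F$ and $\rho\in[0,3]$,
$$
\big|(\mathbb P_n-\mathbb E)[w\{\psi(\pi_{f,\gamma},Q)-\rho\}]\big|\le\frac{\lambda(\gamma)m}{4},\qquad\frac m2\le\hat m\le2m,
$$
where $m=\max(\|w\|,\gamma)$ and $\hat m=\max(\|w\|_n,\gamma)$.

**Proof.** Fix $\gamma\in\Gamma_n$ and put $\epsilon=\lambda(\gamma)/c_0\le\gamma$. For $x\ge\gamma$, let $\Psi_x$ consist of the functions $w^2$ and $w\{\psi(\pi_{f,\gamma},Q)-\rho\}$ with $\|w\|\le x$. Let $Y_x$ be the corresponding supremum, and put $\hat x=(x^2+Y_x)^{1/2}\ge\gamma$. Every weight occurring in $\Psi_x$ has $\|w\|_n\le\hat x$. Since $|\psi-\rho|\le4B$, every $\phi\in\Psi_x$ satisfies $|\phi|\le6Bw$.

A member of $\Psi_x$ is specified by at most four elements of $\mathcal F$ and two bounded scalars. Change each of them by at most $t$, measured on the at most $2n$ observed states. Then $w$ changes by at most $3t$. The softmax map is $2$-Lipschitz from $\ell_\infty$ to $\ell_1$, so $\psi-\rho$ changes by at most $3t+2Bt\log|\mathcal A|/\gamma$. Hence $\phi$ changes in $\|\cdot\|_n$ by at most
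$$
\max\Big\{36Bt,\ 12Bt+\hat x\big(3t+2Bt\log|\mathcal A|/\gamma\big)\Big\}.
$$
For $t=u\gamma/\log(2|\mathcal A|)$ with $u\le1$, this is at most $uD$, where $D=36B\hat x$. Therefore $\mathcal N(uD)\le cN(t)^4(B/t)^2$.

Since $\gamma\ge1/n$, (B.1) and Jensen's inequality give
$$
\mathbb EY_x\le c\epsilon\,\mathbb E\hat x\le c\epsilon\,(x^2+\mathbb EY_x)^{1/2}.
$$
As $\epsilon\le x$, it follows that $\mathbb EY_x\le c\epsilon x$.

Apply (B.2) with $U=36B^2$, $V=6Bx$ and $y=\log(12n^2B/\delta)$. Because $B\sqrt{y/n}\le c\epsilon$, we obtain $Y_x\le c_1\epsilon x$ with probability at least $1-e^{-y}$, for an absolute constant $c_1\ge1$. There are at most $12n^2B$ pairs $(\gamma,x)$ with $\gamma\in\Gamma_n$ and $x=2^j\gamma\le12B$, $j\ge0$. The bound thus holds for all of them with probability at least $1-\delta$.

Set $c_0=8c_1$. Given $w$, choose such an $x$ in $[m,2m]$. Then $Y_x\le\lambda(\gamma)m/4$, which is the first claim. Applied to $w^2$, the same bound gives $|\hat m^2-m^2|\le m^2/4$, which implies the second. ∎

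### B.2. Proof of Theorem 5.1

Work on the event of Lemma B.1.

(i) Take any $(f,w,\gamma)$ with $\mathbb P_nw>0$. Put $\pi'=\pi_{f,\gamma}$ and $\rho=\eta^{\pi'}+2\zeta\in[0,3]$. Choose $Q\in\mathcal F$ within $\zeta$ of $Q^{\pi'}$. By (3.1), $\mathbb E[w\{\psi(\pi',Q)-\rho\}]\le0$. Hence
$$
\mathbb P_n[w\{\psi(\pi',Q)-\rho\}]\le\lambda(\gamma)m/4\le\lambda(\gamma)\hat m.
$$
This says that $\hat L(f,w,\gamma)\le\eta^{\pi'}+2\zeta$. Apply it to the maximizer.

(ii) Assume $\|\omega^\pi\|<\infty$, and take $\rho_0$, $f$ and $w$ from Theorem 4.1. If $\rho_0<0$, the claim follows from $\eta^{\hat\pi_n}\ge0$ and $\|\omega^\pi\|\ge1$.

Otherwise $\rho_0\in[0,1]$ and $m=\|w\|$. For every $Q\in\mathcal F$,
$$
\mathbb P_n[w\{\psi(\pi_{f,\gamma},Q)-\rho_0\}]\ge\frac{\gamma m}{16\sqrt{\tau_\gamma}}-\frac{\lambda(\gamma)m}{4}\ge2\lambda(\gamma)m\ge\lambda(\gamma)\hat m>0.
$$
Thus $\mathbb P_nw>0$ and $\hat L_n\ge\hat L(f,w,\gamma)\ge\rho_0$. By (i),
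$$
\eta^{\hat\pi_n}\ge\rho_0-2\zeta\ge\eta^\pi-3\gamma\|\omega^\pi\|-6\zeta.\qquad∎
$$

### B.3. Proof of Corollary 5.1 and Remark 4

Under (5.1), for $1/n\le\gamma\le1$,
$$
\lambda(\gamma)\le\ell B(B/\gamma)^\alpha\sqrt{K/n},
$$
where $\ell\ge1$ is polylogarithmic in $nB|\mathcal A|/\delta$. Put $x=\gamma/B$. The conditions of Theorem 5.1(ii), including $\lambda(\gamma)\le\gamma$, hold if $x\ge12\sqrt\Delta$ and either
$$
x^{1+\alpha}\ge36\ell\sqrt{\tau K/n}\qquad\text{or}\qquad x^{3/2+\alpha}\ge36\ell\sqrt{K/n}.
$$
Let $\gamma_0$ be the smallest real $\gamma$ with this property. It exceeds $1/n$. If $\gamma_0>1$, the claimed bound is trivial. Otherwise apply the theorem with a power of two in $[\gamma_0,\min(2\gamma_0,1)]$.

Remark 4(a) is the volume bound $N(t)\le(3B/t)^d$, and (b) is immediate. For (c), view a point of the convex hull as the mean of a random member of $\mathcal F_0$, and average $k=\lceil(B/t)^2\log(4n|\mathcal A|)\rceil$ independent draws. By Hoeffding's inequality and a union bound, with positive probability the average is within $t$ of the mean at any given $2n|\mathcal A|$ state-action pairs. Hence $N(t)\le|\mathcal F_0|^k$. ∎

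## Appendix C: Finite Horizon and Discounted Problems

**Proof of Corollary 5.2.** In both cases we add restarts at $s_1$. This gives an average reward MDP that satisfies Assumption 1 and has $\eta^\pi=J(\pi)/H$. Its stationary distributions are the normalized occupancy measures, so $\|\omega^\pi\|^2\le C$.

*Finite horizon.* Return to $s_1$ after stage $H$. Then $S$ and $S'$ have the same law, so $\Delta=0$.

Let $q^\pi$ be the action-value function and $k(s)$ the stage of $s$. Substitution shows that $q^\pi(s,a)+\{k(s)-1\}\eta^\pi$ solves (3.1). Assumption 2 therefore holds with $\zeta=0$, $B=2H$ and
$$
\mathcal F=\{f+(k-1)\eta:\ f\in\overline{\operatorname{conv}}\,\mathcal F_0,\ \eta\in[0,1]\}.
$$
In the linear case this class has dimension at most $dH+1$. In the finite case it is the convex hull of $2M$ functions.

Writing $u(S)-u(s_1)$ as a sum of increments along the episode, we get
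$$
\operatorname{Var}u(S)\le\mathbb E\{u(S)-u(s_1)\}^2\le H\sum_{k<H}\mathbb E\{u(S_{k+1})-u(S_k)\}^2\le H^2\,\mathbb E\{u(S)-u(S')\}^2.
$$
Thus $\tau\le H^2$.

*Discounted.* Replace each observed $S'$ by $s_1$, independently with probability $1-\beta$. The flow equation for the discounted occupancy measure gives $\Delta=0$.

The discounted action-value function solves (3.1) in the new MDP, because the restart contributes $(1-\beta)J(\pi)=\eta^\pi$. So we may take $\mathcal F=\overline{\operatorname{conv}}\,\mathcal F_0$ and $B=H$. Finally,
$$
\mathbb E\{u(S)-u(S')\}^2\ge(1-\beta)\,\mathbb E\{u(S)-u(s_1)\}^2\ge(1-\beta)\operatorname{Var}u(S),
$$
so $\tau\le H$.

In both cases Corollary 5.1 gives
$$
J(\pi)-J(\hat\pi_n)\le\tilde O\big(H^2\sqrt C\,(\tau K/n)^{1/(2+2\alpha)}\big).
$$
Substituting the values of $(\alpha,K)$ from Remark 4 yields the table. ∎

## Appendix D: Lower Bounds

**Proof of Theorem 5.2(i).** Let $\mathcal S=\{1,\dots,d\}$ and $\mathcal A=\{-1,0,1\}$. Both $S$ and $S'$ are uniform, and $S'$ is independent of everything else. The data use each of the actions $\pm1$ with probability $1/C$. Rewards are Bernoulli with mean $|a|/2+a\theta_s$, where
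$$
\theta\in\{-\epsilon,\epsilon\}^d,\qquad\epsilon=\tfrac18\sqrt{Cd/n}.
$$
The function $r$ solves (3.1) for every policy. We may therefore take $\mathcal F=\{|a|/2+a\theta_s:\theta\in[-\epsilon,\epsilon]^d\}$. Here $\tau=1$, $\Delta=0$ and $\|\omega^{\pi^*}\|^2=C$.

Two sample laws that differ in the sign of one $\theta_s$ have Kullback–Leibler divergence at most $n\cdot\frac{2}{Cd}\cdot16\epsilon^2=\frac12$. Their total variation distance is thus at most $1/2$. Under a uniform prior on $\theta$, any method misses the optimal action at each state with probability at least $1/4$. Each miss costs at least $2\epsilon$, so the expected regret is at least $\epsilon/2$.

For the claim in Remark 6, note that this class has $\log N(t)\le d\log\lceil\epsilon/t\rceil$. With $C=2$ and $d\asymp n^{\alpha/(1+\alpha)}$, it satisfies (5.1) with bounded $K$, and $\epsilon\asymp n^{-1/(2+2\alpha)}$. ∎

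**Proof of Theorem 5.2(ii).** Put $p=\sqrt{C\Delta_0}/2\le1/2$ and $q=p/C$. The states are $x_0,\dots,x_4$ and $1,\dots,M$, where $M$ is a large multiple of $4$. There are two actions, which differ only at $x_1$. Given a set $I\subset\{1,\dots,M\}$ and numbers $\theta,\kappa$, the rewards are Bernoulli and the dynamics are as follows.

| State | Mean reward | Next state |
|---|---|---|
| $x_0$ | $0$ | $x_1$ with probability $p$, otherwise $x_0$ |
| $x_1$ | $0$ | $x_2$ under action $0$; uniform on $I$ under action $1$ |
| $x_2$ | $3/8$ | $x_3$ |
| $i\in I$ | $\theta$ | $x_3$ |
| $i\notin I$ | $0$ | $x_4$ with probability $\kappa$, otherwise $x_3$ |
| $x_3$ | $0$ | $x_0$ |
| $x_4$ | $\theta/\kappa$ | $x_0$ |

We use two subfamilies:
$$
(|I|/M,\theta,\kappa)=(\tfrac12,\tfrac14,\tfrac34)\qquad\text{and}\qquad(|I|/M,\theta,\kappa)=(\tfrac14,\tfrac12,\tfrac12).
$$
Under every policy, $x_1$ has stationary mass $u=1/(3+1/p)\in[p/3,p]$. The optimal action at $x_1$ is $0$ in the first subfamily and $1$ in the second. The wrong action costs $u/8$.

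*Realizability.* Normalize the relative value function to vanish at $x_0$. By (3.1) it takes values in $[-1,1]$, and it equals $\theta-2\eta^\pi$ at every $i\in\{1,\dots,M\}$. Assumption 2 thus holds for the class of $[0,2]$-valued functions that are constant in $s$ on $\{1,\dots,M\}$. This class has dimension $12$.

*The data.* Let $b$ choose action $1$ at $x_1$ with probability $q$, and action $0$ elsewhere. Obtain $d_D$ from $d^b$ by spreading the mass $uq$ of $I$ uniformly over $\{1,\dots,M\}$. This law is the same for every instance.

The laws of $S$ and $S'$ are each within $uq$ of the state marginal of $d^b$ in total variation. Hence $\Delta\le2pq\le\Delta_0$. Let $\pi^*$ use action $0$ outside $x_1$. Then $\|\omega^{\pi^*}\|^2$ is at most $1/(1-q)\le2$ in the first subfamily, and at most $1+5u/q\le6C$ in the second.

*Indistinguishability.* Draw $I$ uniformly among the sets of the prescribed size. Fix $n$ and let $M\to\infty$. With probability tending to one, no state of $\{1,\dots,M\}$ occurs twice in the sample. The total variation distance between sampling at most $2n$ membership indicators with and without replacement also tends to zero. So, up to a vanishing total variation error, each occurrence of such a state is an independent uniform label, and each occurrence as a current state has an independent membership indicator.

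In both subfamilies, a transition from such a state yields $(R,S')=(1,x_3)$ with probability $1/8$, $(0,x_4)$ with probability $3/8$, and $(0,x_3)$ otherwise. The state $x_4$ is never a current state, and all other transitions have the same law in the two subfamilies.

For large $M$, the two sample laws are therefore within $1/2$ in total variation. With equal prior weights on the subfamilies, any method chooses the wrong action with probability at least $1/4$. Its expected regret is at least $u/32\ge\sqrt{C\Delta_0}/200$. ∎
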